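\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\CN{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Dictionary learning and matrix concentration by one union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a sparse random $n\times p$ matrix, observed through $Y=AX$ with $A$ invertible and unknown. In order to recover $A$ and $X$, Luh and Vu showed that $\|X^Tv\|_1$ stays close to its mean for all $v$ at once if $p\ge Cn\log^4n$. The bound was later lowered to the optimal $Cn\log n$ by Adamczak, using Talagrand's contraction principle, and by B{\l}asiok and Nelson, using generic chaining.

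We give an elementary proof of the optimal bound. We move an integer vector to the origin by repeatedly subtracting its sign vector, control all possible steps by one union bound, and add up. We also give a short and complete derivation of the recovery theorem from the concentration theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y=AX$, where $A$ is an invertible $n\times n$ matrix and $X$ is a sparse $n\times p$ matrix. We are concerned with the following question.

\medskip
\centerline{\it How large must $p$ be for $A$ and $X$ to be efficiently computable from $Y$?}
\medskip

\noindent In dictionary learning \cite{OF}, the columns of $Y$ are $p$ samples, each built from a few columns of the dictionary $A$. Rescaling or permuting the rows of $X$ can be compensated in $A$, so recovery always means recovery up to these operations.

We work in the Bernoulli-subgaussian model of \cite{SWW,LV}. The entries of $X$ are independent copies of $\chi\xi$, where $\chi$ is an indicator with mean $\theta$, and $\xi$ is independent of $\chi$ and satisfies
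\begin{equation}\label{model}
\E\xi=0,\qquad \E\xi^2\le1,\qquad \E|\xi|\ge\tfrac1{10},\qquad \P(|\xi|\ge s)\le2e^{-s^2/2}\quad(s>0).
\end{equation}
The variable $\xi$ need not be symmetric and may have an atom at zero. Throughout, $n$ is larger than a suitable constant, and
$$\mu_v:=\E\|X^Tv\|_1\qquad(v\in\R^n).$$

Spielman, Wang and Wright \cite{SWW} introduced the algorithm ER-SpUD and proved that it succeeds for symmetric $\xi$ when $2/n\le\theta\le\alpha/\sqrt n$ and $p\ge Cn^2\log^2n$. They conjectured that $Cn\log n$ samples are enough. For $\theta$ of order $1/n$, this many are needed just to make every row of $X$ non-zero. Luh and Vu \cite{LV} isolated the central difficulty, the uniform concentration of $\|X^Tv\|_1$ around $\mu_v$. Their main theorem \cite[Theorem 1.3]{LV} is the following statement with $p\ge Cn\log^4n$ and probability $1-o(1)$.

\begin{theorem}\label{main}
For every $0<\epsilon\le1$ there are constants $C,c>0$ with the following property. If $1/n\le\theta\le1$ and $p\ge Cn\log n$, then with probability at least $1-e^{-cp/n}$,
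$$\big|\,\|X^Tv\|_1-\mu_v\big|\le\epsilon\mu_v\qquad\text{for all }v\in\R^n.$$
\end{theorem}

Their recovery theorem \cite[Theorem 1.4]{LV} is likewise contained in the next one.

\begin{theorem}\label{recovery}
There are constants $C,c>0$ and a polynomial time algorithm with the following property. If $A$ is invertible, $1/n\le\theta\le1/(4\sqrt n)$ and $p\ge Cn\log n$, then the algorithm recovers $A$ and $X$ from $Y$ with probability at least $1-e^{-cp/n}$.
\end{theorem}

The bound $n\log n$ in these theorems is due to Adamczak \cite{Ad} and, independently, to B{\l}asiok and Nelson \cite{BN}. Our contribution is the proof.

Luh and Vu obtain concentration from a nested family of nets and a multiscale form of Bernstein's inequality. B{\l}asiok and Nelson use generic chaining. The simplest earlier proof that we know is Adamczak's. It combines symmetrization, Talagrand's contraction principle \cite[Theorem 4.12]{LT}, the moment form of Bernstein's inequality, and a lower bound on $\mu_v$ from \cite{SWW}. It is short because the supremum over $v$ is handed to the contraction principle. The proof below uses none of these results. The supremum is handled by a telescoping sum, and the only probabilistic tools are the union bound and the inequalities of Markov and Jensen.

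The passage to Theorem \ref{recovery} also becomes shorter. The analyses in \cite{SWW,Ad,BN} first confine the solution of a linear program to a small set of coordinates, and then study the restricted program by separate estimates. We identify the solution in one step. Beyond Theorem \ref{main}, this part needs only Chernoff's bound for binomial variables.

Section \ref{ideas} explains the idea, and Section \ref{proof} proves Theorem \ref{main}. Section \ref{algorithm} gives the algorithm and proves Theorem \ref{recovery}. Section \ref{rectangular} deduces the results of \cite{LV} on rectangular dictionaries and very sparse matrices.

\section{The main idea and two lemmas}\label{ideas}

We write $X_1,\dots,X_p$ for the columns of $X$, and $x=(x_1,\dots,x_n)$ for a random vector distributed like one column. The number of non-zero coordinates of $v$ is $\|v\|_0$, and $\sgn v\in\{-1,0,1\}^n$ is its vector of signs. Put
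$$D(v):=\|X^Tv\|_1-\mu_v=\sum_{i=1}^p\big(|X_i\cdot v|-\E|x\cdot v|\big).$$

\subsection{What the usual net argument loses}
We will see that $\mu_v$ is at least a constant times $p\sqrt{\theta/n}\,\|v\|_1$. So the goal is $|D(v)|\le t\|v\|_1$, with $t$ a small multiple of $p\sqrt{\theta/n}$. After scaling and rounding, it is enough to consider the grid
$$\CN:=\Z^n\cap[-n^2,n^2]^n.$$
For one vector, the standard bound on the failure probability is $e^{-cp/n}$. The grid has $e^{\Theta(n\log n)}$ points, so a direct union bound requires $p$ of order $n^2\log n$.

\subsection{The new ingredient}
We keep the same grid, but take the union bound over the differences
$$D(u)-D(u'),\qquad\text{where } u':=u-\sgn u.$$
Suppose that $\|u\|_0=k$. The step from $u$ to $u'$ lowers the $l_1$ norm by exactly $k$, so we can afford an error $tk$. The variance of the difference is at most $p\theta k$, however large the coordinates of $u$ are. This leads to a failure probability $\exp(-c(tk)^2/(p\theta k))=e^{-c'kp/n}$. On the other hand, at most $(2n^3)^k$ points of $\CN$ have $k$ non-zero coordinates. Both exponents are proportional to $k$, and comparing them gives $p\ge Cn\log n$.

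Two small lemmas make this precise. The first adds up the steps.

\begin{lemma}\label{telescope}
If $|D(u)-D(u')|\le t\|u\|_0$ for all $u\in\CN$, then $|D(u)|\le t\|u\|_1$ for all $u\in\CN$.
\end{lemma}

\begin{proof}
Use induction on $\|u\|_1$, noting that $D(0)=0$, $u'\in\CN$ and $\|u\|_1=\|u'\|_1+\|u\|_0$.
\end{proof}

The second lets us compare one step with a linear function of a column.

\begin{lemma}\label{compare}
Let $Z$ and $W$ be integrable random variables with $|Z|\le|W|$. Then for every real $\lambda$,
$$\E e^{\lambda(Z-\E Z)}\le(\E\cosh\lambda W)^2.$$
\end{lemma}

\begin{proof}
By Jensen's inequality and $ab\le(\frac{a+b}2)^2$, the left side is at most $\E e^{\lambda Z}\,\E e^{-\lambda Z}\le(\E\cosh\lambda Z)^2$. Finally, $\cosh\lambda Z\le\cosh\lambda W$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Set $\delta:=\epsilon/1200$ and $t:=\delta p\sqrt{\theta/n}$. By the tail bound in \eqref{model}, there is an absolute constant $K\ge1$ with $\E\xi^2e^{|\xi|}\le K$. Since $e^y\le1+y+\frac12y^2e^{|y|}$, each entry satisfies
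\begin{equation}\label{mgf}
\E e^{sx_j}\le1+K\theta s^2/2\le e^{K\theta s^2/2}\qquad(|s|\le1).
\end{equation}

\subsection{Bounding one difference}

\begin{lemma}\label{step}
If $u\in\CN$ and $\|u\|_0=k$, then
$$\P\big(|D(u)-D(u')|>tk\big)\le2\exp\Big(-\frac{\delta^2p}{4Kn}\,k\Big).$$
\end{lemma}

\begin{proof}
The difference $D(u)-D(u')$ is a sum of $p$ independent copies of $Z-\E Z$, where $Z:=|x\cdot u|-|x\cdot u'|$. We have $|Z|\le|W|$ for $W:=x\cdot\sgn u$, which is a signed sum of $k$ independent entries. For $0<\lambda\le1$, Lemma \ref{compare} and \eqref{mgf} give $\E e^{\pm\lambda(Z-\E Z)}\le e^{K\theta\lambda^2k}$. By Markov's inequality, the probability in question is at most $2\exp\big((Kp\theta\lambda^2-\lambda t)k\big)$. Take
$$\lambda:=\frac t{2Kp\theta}=\frac\delta{2K\sqrt{\theta n}}\le1.\qedhere$$
\end{proof}

\subsection{The size of the mean}
Up to the constant, the next estimate is \cite[Lemma 16]{SWW}, extended to non-symmetric $\xi$ in \cite{Ad}. We include a direct proof.

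\begin{lemma}\label{mean}
For all $v\in\R^n$ we have $\mu_v\ge\frac1{600}\,p\sqrt{\theta/n}\,\|v\|_1$.
\end{lemma}

\begin{proof}
Let $y_j:=x_j\sgn v_j$ and $W:=\sum_jy_j$. Let $L:=4\sqrt{\theta n}\ge4$, and let $\psi(w)$ be the point of $[-L,L]$ nearest to $w$. Fix $j$ with $v_j\ne0$. The variable $W':=W-y_j$ is independent of $y_j$ and $\E W'^2\le\theta n$, so $\P(|W'|\le L/2)\ge3/4$. The product $y_j(\psi(W)-\psi(W'))$ is never negative, and it is at least $\min(y_j^2,2|y_j|)$ when $|W'|\le L/2$. Hence
$$\E\,y_j\psi(W)=\E\,y_j\big(\psi(W)-\psi(W')\big)\ge\frac34\,\theta\,\E\min(\xi^2,2|\xi|)\ge\frac{3\theta}{400},$$
where we used $\min(a^2,2a)\ge a/5-1/100$ for $a\ge0$. Multiplying by $|v_j|$ and summing over $j$, we get $L\,\E|x\cdot v|\ge\E\,(x\cdot v)\psi(W)\ge3\theta\|v\|_1/400$. As $\mu_v=p\,\E|x\cdot v|$, the lemma follows.
\end{proof}

\subsection{The union bound}
By Lemma \ref{step}, the hypothesis of Lemma \ref{telescope} fails with probability at most
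$$\sum_{k\ge1}2\Big(2n^3e^{-\delta^2p/(4Kn)}\Big)^k\le e^{-\delta^2p/(8Kn)},$$
provided that $p\ge Cn\log n$ with $C$ large. Outside this event, $|D(u)|\le t\|u\|_1$ for all $u\in\CN$. In particular, $D(e_j)\le t$ for each standard basis vector $e_j$.

Now let $v\ne0$. By homogeneity we may assume that $\|v\|_1=n^2$. Round the coordinates of $v$ toward zero to obtain $u\in\CN$ with $\|u\|_1\le n^2$ and $\|v-u\|_\infty\le1$. By the triangle inequality and $\mu_{e_j}\le p\theta\le t\sqrt n/\delta$,
$$|D(v)-D(u)|\le\sum_{j=1}^n\big(\|X^Te_j\|_1+\mu_{e_j}\big)\le n(t+2p\theta)\le tn^2$$
once $n\ge9/\delta^2$. Therefore $|D(v)|\le2t\|v\|_1$, and this is at most $\epsilon\mu_v$ by Lemma \ref{mean}. \qed

\subsection{Remarks on the proof}
The map $u\mapsto u'$ is soft thresholding, and iterating it gives the classical decomposition of a vector into its level sets. The idea of playing the small variance of an increment that is short in $l_\infty$ against the small number of sparse vectors comes from Luh and Vu \cite{LV}. Like theirs, our argument follows a chain. The point of this particular chain is that the support size of a vector both measures the cost of listing it and equals the $l_1$ norm spent in the next step. Thus the errors add up to exactly $t\|u\|_1$, and there are no scales to choose or balance.

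In Lemma \ref{step} we used the independence of the entries within a column, which is part of the model. Adamczak's bound on $D$ does not need this assumption.

\section{The algorithm and Theorem \ref{recovery}}\label{algorithm}

We use ER-SpUD with all pairs of columns, as in \cite{Ad,BN}. The version considered in \cite{SWW,LV} tries only $p/2$ disjoint pairs, and it was shown in \cite{BN} that this can require $n^{1.99}$ samples. The selection rule in the second step is taken from a remark in \cite{BN}.

\medskip
\noindent{\bf Algorithm.}
\begin{enumerate}
\item For each pair of columns $Y_i,Y_{i'}$, $i<i'$, with non-zero sum, find a $w$ minimizing $\|Y^Tw\|_1$ subject to $(Y_i+Y_{i'})\cdot w=1$. Record $Y^Tw$ as a candidate.
\item Keep one candidate from each class of proportional ones. Let the rows of $\hat X$ be the $r$ sparsest of these, where $r$ is the rank of $Y$.
\item Output $\hat X$ and $\hat A:=Y\hat X^T(\hat X\hat X^T)^{-1}$.
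\end{enumerate}
\medskip

With $z=A^Tw$ and $b=X_i+X_{i'}$, the candidate is $X^Tz$, where $z$ solves
\begin{equation}\label{LP}
\text{minimize }\|X^Tz\|_1\quad\text{subject to }b\cdot z=1.
\end{equation}

\begin{definition}
A vector $b\in\R^n$ is \emph{peaked at $j$} if $b_j\ne0$, all other coordinates have absolute value at most $|b_j|/2$, and at most $1/(4\theta)$ of those are non-zero.
\end{definition}

Following the plan of \cite{SWW}, we show that peaked vectors produce rows of $X$, that every row is produced, and that all other candidates are less sparse.

We assume the hypotheses of Theorem \ref{recovery}. \emph{With high probability} means with probability at least $1-e^{-cp/n}$, for an absolute constant $c>0$ that may change from line to line. Given $c$, we have $np\le e^{cp/(2n)}$ once $C$ is large. In particular, we may intersect $O(n)$ such events. We use Chernoff's bound in the form $\P(|B-\E B|\ge\gamma\E B)\le2e^{-\gamma^2\E B/3}$, for $B$ binomial and $0<\gamma\le1$.

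Let $\rho:=\P(x_1\ne0)$. By \eqref{model} and Cauchy--Schwarz, $\P(\xi\ne0)\ge1/100$, so $1/(100n)\le\rho\le\theta$. Thus, with high probability,
\begin{equation}\label{rows}
0<\|X^Te_j\|_0\le\tfrac54\rho p\qquad\text{for all }j.
\end{equation}

\subsection{A peaked constraint produces a row}
We split the columns according to the support of one row. In \cite[Lemma 12]{SWW} this is done for a submatrix with few rows. Theorem \ref{main} lets us do it for $X$ itself.

\begin{lemma}\label{peak}
With high probability, for every $j$ and every $b$ peaked at $j$, the only solution of \eqref{LP} is $e_j/b_j$.
\end{lemma}

\begin{proof}
Fix $j$. Let $R$ be the $l_1$ norm of row $j$, and let $T$ be the set of columns in which this row vanishes. By Theorem \ref{main} and \eqref{rows}, with high probability $R\le1.01\,p\theta\,\E|\xi|$ and $|T|\ge0.99p$. Condition on such a row. If $y_j=0$, then $X^Ty$ does not involve row $j$, so for these $y$ we may replace that row by an independent copy. Apply Theorem \ref{main} with $\epsilon=0.01$, once to the columns in $T$ and once to all columns. With high probability, every $y$ with $y_j=0$ satisfies
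\begin{equation}\label{split}
\sum_{i\in T}|X_i\cdot y|-\sum_{i\notin T}|X_i\cdot y|=2\sum_{i\in T}|X_i\cdot y|-\|X^Ty\|_1\ge(2\cdot0.99^2-1.01)\mu_y\ge0.95\mu_y.
\end{equation}

Let $b$ be peaked at $j$, scaled so that $b_j=1$, and let $J:=\{l\ne j:b_l\ne0\}$. Write a feasible vector as $z=z_je_j+y$ with $y_j=0$, and put $a:=\sum_{l\in J}|y_l|$. The constraint gives $|z_j|\ge1-a/2$. To bound $a$, use Jensen's inequality, and then keep only the outcomes in which exactly one of the indicators indexed by $J$ equals $1$:
$$\mu_y\ge p\,\E\Big|\sum_{l\in J}x_ly_l\Big|\ge(1-\theta)^{|J|}\,a\,p\theta\,\E|\xi|\ge\tfrac34\,a\,p\theta\,\E|\xi|.$$
Hence $aR/2\le0.7\mu_y$. The triangle inequality and \eqref{split} now give
$$\|X^Tz\|_1\ge|z_j|R+0.95\mu_y\ge R+\mu_y/4.$$
The feasible vector $e_j$ has value $R$. Any other feasible vector has $y\ne0$, and then $\mu_y>0$ by Lemma \ref{mean}.
\end{proof}

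\subsection{Every row is produced}
The use of a quantile in the next proof follows \cite{Ad}.

\begin{lemma}\label{pairs}
With high probability, for every $j$ there are $i<i'$ such that $X_i+X_{i'}$ is peaked at $j$.
\end{lemma}

\begin{proof}
Since $\rho>1/(200n)$, there is $q>0$ with $\P(|x_1|>q)\le1/(200n)\le\P(|x_1|\ge q)$. Replacing $X$ by $-X$ if necessary, assume that $\P(x_1\ge q)\ge1/(400n)$. Fix $j$. By Chernoff's bound, with high probability we can form at least $p/(2000n)$ disjoint pairs of columns whose $j$th entries are at least $q$. Condition on row $j$ and fix such pairs.

The sum of a pair is peaked at $j$ unless one of three things happens outside row $j$:
\begin{itemize}
\item some entry of the two columns exceeds $q$ in absolute value;
\item the two columns are both non-zero in some row;
\item the two columns have more than $1/(4\theta)$ non-zero entries in total.
\end{itemize}
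By the union bound and Markov's inequality, these have probabilities at most $1/100$, $n\theta^2\le1/16$ and $8n\theta^2\le1/2$, whose sum is less than $0.6$. The pairs are independent, so they all fail with probability at most $0.6^{p/(2000n)}$.
\end{proof}

\subsection{The rows are the sparsest candidates}
The last lemma is a version of \cite[Lemma 7]{SWW}; see also \cite[Section 7]{LV}. We prove it by the standard device of specifying a subspace through a few of the samples.

\begin{lemma}\label{sparse}
With high probability, $\|X^Tz\|_0\ge\frac32\rho p$ for every $z$ with $\|z\|_0\ge2$.
\end{lemma}

\begin{proof}
First fix $z$ with $\|z\|_0=k\ge2$, and let $h:=\min(k,\lfloor1/(10\rho)\rfloor)$. Then $h\ge2$ and $k/(100n)\le h\rho\le1/10$. Choose $h$ coordinates in the support of $z$ and condition on the other coordinates of $x$. If those contribute zero to $x\cdot z$, then $x\cdot z\ne0$ whenever exactly one chosen coordinate of $x$ is non-zero. Otherwise, $x\cdot z\ne0$ whenever all chosen coordinates vanish. So
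\begin{equation}\label{nonzero}
\P(x\cdot z\ne0)\ge h\rho(1-\rho)^h\ge0.9h\rho.
\end{equation}

For each set $J$ of $k\ge2$ rows and each set $I$ of fewer than $k$ columns, choose a vector $z_{J,I}$ that has support exactly $J$ and is orthogonal to the columns in $I$, if there is one. Make the choice depend only on those columns. At least $0.9p$ columns remain, and they are independent of $z_{J,I}$. By \eqref{nonzero} and Chernoff's bound,
$$\|X^Tz_{J,I}\|_0\ge\tfrac34h\rho p\ge\tfrac32\rho p$$
except with probability $2e^{-ckp/n}$. There are at most $(np)^k$ pairs $(J,I)$ for each $k$, so with high probability the bound holds for all of them.

Now take any $z$ with support $J$, $|J|\ge2$. Restrict the columns orthogonal to $z$ to the rows in $J$, and let $I$ index a basis among these restrictions. They lie in a hyperplane of $\R^J$, so $|I|<|J|$. The vector $z_{J,I}$ exists, since $z$ is a possible choice, and it is orthogonal to every column orthogonal to $z$. Hence $\|X^Tz\|_0\ge\|X^Tz_{J,I}\|_0$.
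\end{proof}

\subsection{Proof of Theorem \ref{recovery}}
Assume \eqref{rows} and the conclusions of the three lemmas. By \eqref{rows} and Lemma \ref{sparse}, $X^Tz\ne0$ for all $z\ne0$, so $X$ and $Y$ have rank $n$. By Lemmas \ref{peak} and \ref{pairs}, a non-zero multiple of each row of $X$ is a candidate. These candidates have at most $\frac54\rho p$ non-zero entries, and all others have at least $\frac32\rho p$. Thus $\hat X=MX$, where $M$ is a permutation matrix times an invertible diagonal matrix. Since $Y=AM^{-1}\hat X$, we get $\hat A=AM^{-1}$. The algorithm solves fewer than $p^2$ linear programs, so it runs in polynomial time. \qed

\section{Rectangular dictionaries and very sparse matrices}\label{rectangular}

The same algorithm covers the two variants treated separately in \cite{LV}.

\begin{corollary}
Let $n,p,\theta$ be as in Theorem \ref{recovery}, and let $m\le n$. Let $X$ be an $m\times p$ matrix from the model, and let $A$ be any matrix with $m$ columns and rank $m$. Then the algorithm recovers $A$ and $X$ from $AX$ with probability at least $1-e^{-cp/n}$.
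\end{corollary}

\begin{proof}
Regard $X$ as the first $m$ rows of an $n\times p$ matrix from the model. Then \eqref{rows} and the conclusions of Lemmas \ref{peak}--\ref{sparse} pass to $X$. Indeed, we can pad $b$ and $z$ with zeros, and a vector peaked at $j\le m$ stays peaked when its last $n-m$ coordinates are deleted. The map $w\mapsto A^Tw$ is onto $\R^m$, so the reduction to \eqref{LP} remains valid. We conclude as before, with $r=m$.
\end{proof}

This contains \cite[Theorem 1.5]{LV}. If $A$ is $m\times m$ and $\theta=a/m$ for a constant $a>0$, take $n=\lceil m/\min(a,1)\rceil$. Then $O(m\log m)$ samples suffice, which is \cite[Theorem 1.6]{LV}.

\end{document}
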